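# A Short Proof of Abelian Duality for Generalized Maxwell Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Elliott's theorem that abelian duality preserves the vacuum expectation values of local observables in generalized Maxwell theories. The expectation values and the Feynman rules for duality each have a one-line generating function. Comparing them takes only Pythagoras' theorem and the Fourier series of a periodized Gaussian. The proof applies to every open set and to gauge tori of every rank, and it computes the common value.

**Contents**

1. Introduction and Motivation
2. Generalized Maxwell Theories
3. Expectation Values
4. Duality for Polynomial Observables

## 1. Introduction and Motivation

Our goal is to prove, as directly as possible, that *abelian duality* preserves expectation values. Witten [Wit] and Verlinde [Ver] traced the duality of Maxwell partition functions to the inversion formula for the theta function that sums over fluxes. Barbón [Bar] treated forms of higher degree coupled to sources, and Donnelly, Michel and Wall [DMW] computed the ratio of the dual partition functions. Kelnhofer [Kel] obtained closed formulas for expectation values, and Beasley [Bea] analysed duality for operators in dimension three. More recently, Elliott, Gwilliam, Saberi and Williams [EGSW] formulated duality as an equivalence of classical theories. Jiang [Jia] has constructed zero-mode partition functions, and announces a companion paper on duality which we have not seen.

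The theorem for general local observables is due to Elliott [Ell]. It concerns the theory *of degree $p$*, whose fields are higher connections for a torus $T$ with curvature a $p$-form. Fix a closed oriented Riemannian $n$-manifold $X$, an integer $0<p<n$, and a flat torus $T$ with dual $T^\vee$.

**Theorem 1.1.** *Let $U\subseteq X$ be open, and let $\mathcal O$ be a smeared polynomial observable of the curvature on $U$, in the theory of degree $p$ with gauge group $T$. Elliott's Feynman rules assign to $\mathcal O$ a (non-unique) gauge invariant dual $\widetilde{\mathcal O}$ on $U$, in the theory of degree $n-p$ with gauge group $T^\vee$. Both vacuum expectation values exist, and for every choice of dual*
$$\langle\mathcal O\rangle_T=\langle\widetilde{\mathcal O}\rangle_{T^\vee}.$$
*If $H^p(U;\mathbb Z)=0$, every gauge invariant smeared polynomial observable on $U$ is of this kind.*

These are the observables of the main theorem in [Ell, §5.2]. As there, we don't treat unsmeared observables or arbitrary functions of the topological sector. Remarks 4.7 and 4.8 explain two points at which the conventions of [Ell] must be read with care for the theorem to hold.

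The proof in [Ell] has three stages:

1. an inversion formula for the dual, proved by cancelling diagrams;
2. an identification of the dual with a limit of Fourier integrals;
3. a Plancherel argument, using the Fourier transform of the delta distribution on closed forms with integral periods.

We need neither of the first two stages, and we replace the third by the Fourier series of one continuous function on a torus. We also avoid the gauge fixing, determinants and zero-mode volumes of the partition function calculations. Instead we'll see that the theorem is the Taylor expansion of the identity
$$Z_T(f)=e^{\|f\|^2/2}\,Z_{T^\vee}(i{*f})$$
between normalized generating functions, and we'll verify this identity in a few lines.

The ingredients are not new. Lemma 4.3 is Jacobi's inversion formula, with its usual proof, and it plays the same role in [Wit, Ver, Bea]. Factorizing the sourced path integral is standard [Bar, Kel], as is the fact that contact terms come from a quadratic term in the source [DS]. Elliott also uses generating functions, to evaluate Gaussian integrals. The closest arguments we know concern lattice models, where one compares generating functions of dual measures ([FS], [GS, Theorem 5.1]) and differentiates at zero [vEL, §2]. Our contribution is to show that this comparison proves the whole of Elliott's theorem, including convergence.

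Section 2 describes the theories and their observables. Section 3 computes all expectation values. Section 4 sums the diagrams defining the dual and proves the theorem. We use the definitions of [Ell] but none of its results.

## 2. Generalized Maxwell Theories

### 2.1 Fields and Fluxes

For a full lattice $L$ in a Euclidean space $H$, put
$$L^\vee=\{m\in H:(l,m)\in2\pi\mathbb Z\text{ for all }l\in L\}.$$
Write $T=V/\Lambda$ with $V$ Euclidean, so that $T^\vee=V/\Lambda^\vee$. Forms take values in $V$ unless we say otherwise, and $(a,b)=\int a\wedge *b$ is their $L^2$ inner product. On any real inner product space we write
$$S(a)=\tfrac12(a,a).$$
Inner products are extended *bilinearly* to complexifications, so $S(ia)=-S(a)$.

Let $\Omega^p_\Lambda(U)$ be the group of closed $p$-forms on $U$ with periods in $\Lambda$. Up to gauge equivalence, a field of degree $p$ is a differential cohomology class. We need only two standard properties of these classes [CS]:

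- Their curvatures are exactly the elements of $\Omega^p_\Lambda(U)$.
- If $H^p(U;\mathbb Z)=0$, they are the potentials $A\in\Omega^{p-1}(U)$ modulo $\Omega^{p-1}_\Lambda(U)$, with curvature $dA$.

A field on $X$ with curvature $a$ has action $S(a)$. The coupling constants are absorbed into $\Lambda$.

By the Hodge theorem [War, Chapter 6], every form on $X$ splits orthogonally as
$$f=f_e+f_h+f_c$$
into exact, harmonic and coexact parts. The Hodge star is an isometry which preserves harmonicity and exchanges exact with coexact forms. For $N\ge0$, let $P_N$ be the projection onto the eigenforms of the Laplacian with eigenvalue at most $N$. It has finite rank, respects the splitting, and satisfies $P_Nf\to f$ in $L^2$.

The harmonic forms with periods in $\Lambda$ make up a full lattice $L$ in the space of harmonic $p$-forms. We call it the *flux lattice*. Thus
$$\Omega^p_\Lambda(X)=d\Omega^{p-1}(X)\oplus L.$$

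**Lemma 2.1.** *The flux lattice of the theory of degree $n-p$ with gauge group $T^\vee$ is $*L^\vee$.*

*Proof.* By Poincaré duality [Hat, Proposition 3.38], the real-valued harmonic forms with integer periods in degrees $p$ and $n-p$ have bases $\alpha_r$ and $\beta_s$ with $\int\alpha_r\wedge\beta_s=\delta_{rs}$. Choose bases $\lambda_u$ of $\Lambda$ and $\mu_v$ of $\Lambda^\vee$ with $(\lambda_u,\mu_v)=2\pi\delta_{uv}$. The two flux lattices have bases $\alpha_r\lambda_u$ and $\beta_s\mu_v$, and $(\alpha_r\lambda_u,*^{-1}\beta_s\mu_v)=2\pi\delta_{rs}\delta_{uv}$. ∎

### 2.2 Local Observables

A compactly supported form $f\in\Omega^p_c(U)$ defines a linear functional $O_f(a)=(f,a)$.

**Definition 2.2.** Let $\mathrm{Pol}^p(U)=\mathbb C\otimes\operatorname{Sym}\Omega^p_c(U)$ be the algebra of polynomials in the $O_f$, viewed as functions on all $p$-forms. Their restrictions to $\Omega^p_\Lambda(U)$ form the algebra $\mathrm{Obs}_{p,T}(U)$ of *smeared polynomial observables of the curvature*.

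These observables are gauge invariant. The converse below is the last sentence of Theorem 1.1, and is not needed for the rest of the proof.

**Lemma 2.3.** *Suppose $H^p(U;\mathbb Z)=0$. Every gauge invariant polynomial in functionals $A\mapsto(j,A)$, with $j\in\Omega^{p-1}_c(U)$, equals $\mathcal O(dA)$ for some $\mathcal O\in\mathrm{Pol}^p(U)$.*

*Proof.* Let $W$ be the span of the finitely many $j$ that occur. The observable is $q\circ J$, where $J(A)=(\,\cdot\,,A)$ maps onto $W^*$ and $q$ is a polynomial on $W^*$. For $g\in\Omega^{p-1}_\Lambda(U)$, the polynomial $q$ is invariant under translation by integer multiples of $Jg$, hence by real multiples. It is therefore a polynomial in those $j\in W$ which are orthogonal to every such $g$.

Fix such a $j$ and put $G=H_{p-1}(U;\mathbb Z)$. Taking $g$ exact shows that $*j$ is closed. Its class lies in $H^{n-p+1}_c(U;V)\cong G\otimes V$ [Hat, Theorem 3.35], and by de Rham's theorem it pairs to zero with $\operatorname{Hom}(G,\Lambda)$.

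Universal coefficients give $\operatorname{Ext}(G,\mathbb Z)=0$, and a countable abelian group with this property is free [Ste]. So the class of $*j$ vanishes. Hence $j=d^*f$ with $f\in\Omega^p_c(U)$, and $(j,A)=O_f(dA)$. ∎

## 3. Expectation Values

We use the regularization of [Ell, §5.2], normalized so that $\langle1\rangle=1$. Extend test forms by zero to $X$. The curvatures in the image of $P_N$ form the group $E_N\oplus L$, where $E_N=P_N\,d\Omega^{p-1}(X)$. Give this group the product of Lebesgue and counting measure.

**Definition 3.1.** The *vacuum expectation value* of $\mathcal O$ is
$$\langle\mathcal O\rangle_T=\lim_{N\to\infty}\langle\mathcal O\rangle_{T,N},\qquad 
\langle\mathcal O\rangle_{T,N}=\frac{\int_{E_N\oplus L}\mathcal O(a)\,e^{-S(a)}\,da}{\int_{E_N\oplus L}e^{-S(a)}\,da}.$$

For $\mathcal O\in\mathrm{Pol}^p(U)$ this depends only on the image of $\mathcal O$ in $\mathrm{Obs}_{p,T}(U)$.

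The only integral we'll evaluate is the Gaussian integral over a Euclidean space $E$:
$$\int_Ee^{(y,x)-S(x)}\,dx=(2\pi)^{\dim E/2}\,e^{S(y)},\qquad y\in E\otimes\mathbb C.\tag{1}$$
Its normalized analogue for a lattice is the entire function
$$\theta_L(y)=\frac{\sum_{l\in L}e^{(y,l)-S(l)}}{\sum_{l\in L}e^{-S(l)}}.$$

To pass from exponentials to monomials we use the following notation. Given forms $f_1,\dots,f_k$, not necessarily distinct, put
$$f(t)=\sum_rt_rf_r,\qquad\partial=\frac{\partial^k}{\partial t_1\cdots\partial t_k}\bigg|_{t=0}.$$
Then $O_{f_1}\cdots O_{f_k}=\partial\,e^{O_{f(t)}}$.

**Proposition 3.2.** *Put $Z_T(f)=e^{S(f_e)}\,\theta_L(f_h)$. For complexified forms $f,f_1,\dots,f_k$, the following expectation values exist and are given by*
$$\langle e^{O_f}\rangle_T=Z_T(f),\qquad\langle O_{f_1}\cdots O_{f_k}\rangle_T=\partial\,Z_T(f(t)).$$

*Proof.* For $x\in E_N$ and $l\in L$, orthogonality gives
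$$(f,x+l)-S(x+l)=\big[(P_Nf_e,x)-S(x)\big]+\big[(f_h,l)-S(l)\big].$$
So by (1),
$$\langle e^{O_f}\rangle_{T,N}=e^{S(P_Nf_e)}\,\theta_L(f_h),\tag{2}$$
which tends to $Z_T(f)$.

Now substitute $f(t)$ in (2) and apply $\partial$. Gaussian decay lets us differentiate under the integral, so the left side becomes $\langle O_{f_1}\cdots O_{f_k}\rangle_{T,N}$. The right side becomes a polynomial, with coefficients independent of $N$, in the numbers $(P_Nf_{r,e},P_Nf_{s,e})$. These numbers converge to $(f_{r,e},f_{s,e})$, so the limit is $\partial\,Z_T(f(t))$. ∎

## 4. Duality for Polynomial Observables

### 4.1 Summing the Feynman Diagrams

In a diagram of [Ell, §5.1], some factors of a monomial are joined in pairs by propagators, and each remaining factor is attached to a source. In our units the rules read as follows.

**Definition 4.1.** For $f_1,\dots,f_k\in\Omega^p_c(U)$, the *dual* of $\mathcal O=O_{f_1}\cdots O_{f_k}$ is
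$$\widetilde{\mathcal O}=\sum_\Gamma\ \prod_{\{r,s\}\in\Gamma}(f_r,f_s)\prod_{r\text{ unpaired}}i\,O_{*f_r},$$
where $\Gamma$ runs over all sets of disjoint pairs in $\{1,\dots,k\}$. This expression is symmetric and multilinear, so it defines a linear map $\mathrm{Pol}^p(U)\to\mathrm{Pol}^{n-p}(U)$.

A *dual* of an element of $\mathrm{Obs}_{p,T}(U)$ is obtained by lifting it to $\mathrm{Pol}^p(U)$, applying this map, and restricting to $\mathrm{Obs}_{n-p,T^\vee}(U)$.

Modulo $t_1^2,\dots,t_k^2$ we have
$$e^{S(f(t))}\,e^{iO_{*f(t)}}\equiv\prod_{r<s}\big(1+t_rt_s(f_r,f_s)\big)\prod_r\big(1+it_rO_{*f_r}\big).$$
The coefficient of $t_1\cdots t_k$ on the right is the sum over $\Gamma$. Therefore
$$\widetilde{\mathcal O}=\partial\big[e^{S(f(t))}\,e^{iO_{*f(t)}}\big].\tag{3}$$

**Remark 4.2.** To recover the rank one variables of [Ell], write the two curvatures as $\sqrt2R\,\alpha$ and $\tilde\alpha/(\sqrt2R)$. The actions become $R^2\|\alpha\|^2$ and $(1/2R)^2\|\tilde\alpha\|^2$. The observable $(\beta,\alpha)$ is $O_f$ with $f=\beta/(\sqrt2R)$. A propagator then contributes $\frac1{2R^2}(\beta,\beta')$ and a source contributes $\frac i{2R^2}(*\beta,\tilde\alpha)$. These are Elliott's weights. The sign convention for the source is immaterial, because expectation values are invariant under $a\mapsto-a$.

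### 4.2 Comparing Expectation Values

**Lemma 4.3 (Jacobi).** *Let $L$ be a full lattice in a Euclidean space $H$. For all $y\in H$,*
$$\theta_L(y)=e^{S(y)}\,\theta_{L^\vee}(iy).$$

*Proof.* The function $e^{-S(y)}\theta_L(y)$ is a constant multiple of $g(y)=\sum_{l\in L}e^{-S(y-l)}$, which is continuous on the torus $H/L$. The characters of this torus are $e^{i(m,y)}$ for $m\in L^\vee$. Unfolding the sum and using (1),
$$\int_{H/L}g(y)\,e^{-i(m,y)}\,dy=\int_He^{-i(m,y)-S(y)}\,dy=(2\pi)^{\dim H/2}\,e^{-S(m)}.$$
By its definition, $\theta_{L^\vee}(iy)$ also has Fourier coefficients proportional to $e^{-S(m)}$. A continuous function on a torus is determined by its Fourier coefficients, so $e^{-S(y)}\theta_L(y)$ and $\theta_{L^\vee}(iy)$ are proportional. Both equal $1$ at $y=0$. ∎

**Theorem 4.4.** *For every open $U\subseteq X$ and every $\mathcal O\in\mathrm{Pol}^p(U)$, we have $\langle\mathcal O\rangle_T=\langle\widetilde{\mathcal O}\rangle_{T^\vee}$.*

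*Proof.* Let $f$ be a real $p$-form. The exact part of $*f$ is $*f_c$, its harmonic part is $*f_h$, and the dual flux lattice is $*L^\vee$ by Lemma 2.1. Using $S(f)=S(f_e)+S(f_h)+S(f_c)$ and then Lemma 4.3, we get
$$e^{S(f)}Z_{T^\vee}(i{*f})=e^{S(f)-S(f_c)}\,\theta_{L^\vee}(if_h)=e^{S(f_e)}\,e^{S(f_h)}\,\theta_{L^\vee}(if_h)=Z_T(f).\tag{4}$$

By linearity we may assume $\mathcal O=O_{f_1}\cdots O_{f_k}$ with the $f_r$ real. Expand (3) by the Leibniz rule and apply Proposition 3.2 to each term. Together with (4), this gives
$$\langle\widetilde{\mathcal O}\rangle_{T^\vee}=\partial\big[e^{S(f(t))}Z_{T^\vee}(i{*f(t)})\big]=\partial\,Z_T(f(t))=\langle\mathcal O\rangle_T.\qquad∎$$

Theorem 4.4 applies to every lift of a given observable. With Lemma 2.3, it completes the proof of Theorem 1.1.

The local structure of duality can be read off from Definition 4.1. The map $\mathrm{Pol}^p(U)\to\mathrm{Pol}^{n-p}(U)$ is bijective, because it is the substitution $O_f\mapsto iO_{*f}$ plus terms of lower degree. It commutes with extension by zero. It also preserves products of observables on disjoint open sets, because propagators between such sets vanish. So we recover the correspondence of prefactorization algebras
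$$\mathrm{Obs}_{p,T}\longleftarrow\mathrm{Pol}^p\xrightarrow{\ \sim\ }\mathrm{Pol}^{n-p}\longrightarrow\mathrm{Obs}_{n-p,T^\vee}.$$

The dual does depend on the lift. Take $f=d^*g\ne0$ with $g\in\Omega^{p+1}_c(U)$. Then $O_f$ vanishes on closed forms, while its dual $iO_{*f}$ is non-zero on the exact form $*f$.

**Remark 4.5 (completed tensor products).** The theorem remains true if the symmetric powers are completed, so that observables are given by smooth compactly supported kernels on $U^k$. By a partition of unity and Fourier series, such a kernel is a sum $\sum_\nu f_{\nu1}\otimes\dots\otimes f_{\nu k}$, with supports in a fixed compact set and $\sum_\nu\prod_r\|f_{\nu r}\|_{C^j}<\infty$ for every $j$. Its dual is obtained by contracting the kernel in the paired variables and applying $i*$ in the others, and is the sum of the duals of the terms.

By (2), the cutoff expectation values of the $\nu$-th term and of its dual are bounded by $C\prod_r\|f_{\nu r}\|_{L^2}$, with $C$ independent of $\nu$ and $N$. Dominated convergence lets us sum Theorem 4.4 over $\nu$.

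### 4.3 Wilson and 't Hooft Operators

Exponential observables need no further work.

**Corollary 4.6.** *For a real form $f\in\Omega^p_c(U)$,*
$$\langle e^{iO_f}\rangle_T=e^{-\|f\|^2/2}\,\langle e^{-O_{*f}}\rangle_{T^\vee}.$$

*Proof.* Apply (4) to $zf$ for real $z$. Both sides are entire in $z$, so they agree at $z=i$. Now use Proposition 3.2. ∎

This is the duality between smeared Wilson and 't Hooft operators in [Ell, §5.3]. We finish by showing that two of our conventions are forced.

**Remark 4.7 (the dual lattice).** Suppose Theorem 4.4 holds for $U=X$ with some lattice $*M$ as the dual flux lattice. Apply it to the powers of $O_y$ with $y$ harmonic, and sum the Taylor series. This gives $\theta_L(y)=e^{S(y)}\theta_M(iy)$.

For $M=L^\vee$ this is Lemma 4.3, so that lemma is itself a special case of the theorem. (Every Euclidean lattice occurs as $L$: take $X=S^1\times S^2$ and $p=1$.) For general $M$ it gives $\theta_M(iy)=\theta_{L^\vee}(iy)$, and comparing frequencies shows that $M=L^\vee$.

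In the variables of Remark 4.2, periods in $\ell\mathbb Z$ are therefore dual to periods in $(2\pi/\ell)\mathbb Z$. The Plancherel argument in [Ell] needs the same relation. That paper writes $\ell=2\pi R$, so its dual periods must be read as lying in $R^{-1}\mathbb Z$. Simply replacing $R$ by $1/2R$ would give the wrong lattice $\pi R^{-1}\mathbb Z$.

**Remark 4.8 (the sum over fluxes).** If $H^p(X;\mathbb R)=0$ then $\theta_L=1$, and Proposition 3.2 is Wick's rule for the purely Gaussian expectation value of [Ell, §4]. It is asserted in [Ell, §5.2] that the two notions of expectation value already agree when $H^p(U)=0$. This fails in general, because a form supported in a ball can have $f_h\neq0$. A non-negative bump function times a constant form on a flat torus is an example.

For such an $f$, take $\mathcal O=O_f^2$, so that $\widetilde{\mathcal O}=\|f\|^2-O_{*f}^2$. If both flux sums are replaced by Gaussian integrals over the harmonic forms, the two expectation values become $\|f_e\|^2+\|f_h\|^2$ and $\|f_e\|^2$. If the harmonic forms are discarded, the same two numbers appear in the opposite order. So duality needs the flux sum even on a ball. The proof in [Ell] works with this sum, as does Definition 3.1.
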